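\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\Net}{\mathsf{Net}}
\newcommand{\Dep}{\mathsf{Dep}}
\newcommand{\Caus}{\mathsf{Caus}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\Co}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\qpn}{\textsf{qpn}}

\title{Quantum Bayesian Networks at Every Type:\\ Definability and Full Completeness for Proof-Nets}
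\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Di Guardia, Ehrhard and Faggian proved that quantum proof-nets are sound and complete for quantum Bayesian networks when the nets are \emph{closed}, that is, when their type has only classical outputs. We remove this hypothesis. At every type of Multiplicative Linear Logic, the definable quantum factors are exactly those of the open networks whose input--output dependencies pass an acyclicity test.

We then classify the types. Full completeness for higher-order causal processes holds exactly when the type avoids three small patterns. A second list of three patterns gives a dichotomy. If they are absent, definability is decidable in polynomial time. If one is present, the definable factors are not a finite union of spectrahedra. When moreover the inputs are qubits, nets of unbounded size are needed and parameter synthesis is undecidable, already for a type with four atoms.
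\end{abstract}

\section{Introduction}

Quantum Bayesian networks~\cite{HLP} describe experiments in which classical observations may have quantum causes. Di Guardia, Ehrhard and Faggian~\cite{DEF} gave them a compositional semantics, by \emph{quantum factors}, and a typed syntax, by \emph{quantum proof-nets}. Their key theorem says that every network is encoded by a closed proof-net, and that every closed proof-net denotes a marginal of a network.

The purpose of types, however, is to describe \emph{components}. A component has inputs, may return qubits, and may take other components as arguments. At such types it is not evident which quantum factors are denoted by proof-nets.

\begin{example}[The Bell set-up with open inputs]\label{ex:bell}
Let the environment supply the settings $X$ and $Y$ of a Bell experiment, and let $A$ and $B$ be the outcomes. The experiment has type $(X\multimap A)\otimes(Y\multimap B)$. In the usual semantics of higher-order causal processes~\cite{KU}, this type contains every no-signalling table, including the Popescu--Rohrlich box~\cite{PR}. No quantum network produces that box.
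\end{example}

\paragraph{The goal of this paper.}
We answer two questions for all types.
\begin{itemize}
\item Which networks, and which quantum factors, inhabit the type?
\item When can the inhabitants be recognized from their semantics by a finite test?
\end{itemize}

\paragraph{Contributions and challenges.}
Our first result is \emph{soundness and completeness at every type} (Theorem~\ref{th:main}). For a polarized net, correctness is just acyclicity of a directed graph. For a general type, a switching cycle may enter and leave the network many times, and may run against its edges. We show that nevertheless only one feature of the network matters: which inputs have a directed path to which outputs.

Our second result is a \emph{dichotomy} (Theorem~\ref{th:dich}). Three \emph{Bell patterns}, with four atoms each, are the only obstructions to describing definability by no-signalling equations. The negative side holds at the given type, with its atoms read as single bits and qubits. Its main ingredient is a quadratic curve of two-qubit measurements $\beta_r$ which, for $r\neq0$, is definable exactly when $1/r$ is an integer.

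Our third result settles \emph{full completeness} (Theorem~\ref{th:full}). It fails in general, and we determine all the types at which it holds.

\paragraph{Motivational examples: three ways to fail.}
Consider the formulas
\[
\mathsf B_1=(a^-\parr b^+)\otimes(c^-\parr d^+),\qquad
\mathsf W=(a^-\otimes b^+)\parr(c^-\otimes d^+),\qquad
\mathsf J=(a^-\otimes c^-)\parr b^+ .
\]
The first is the type of Example~\ref{ex:bell}. The second has the shape of its dual, the type of a process that calls two functions. A proof-net may call them in either order, but may not choose the order at random. At the third type, $b$ may depend on $a$ or on $c$, but not on both. We shall see that every failure of full completeness comes from one of these three formulas.

\section{Preliminaries}\label{sec:prelim}

We recall what we need from~\cite{DEF}, and allow networks to have inputs.

\subsection{Quantum factors and open networks}

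A \textbf{name} denotes a binary random variable or a qubit. A \textbf{Q-factor} over a finite set of names assigns to each value of the variables a positive operator on the qubits. We view it as one positive matrix, block-diagonal in the variables. The sum-out $\sum_x$ is then a partial trace. The product $\odot$ shares the common variables and contracts the common qubits. A Q-factor \textbf{ignores} $x$ if it has the form $\Id_x\otimes\phi'$.

A \textbf{channel} from $I$ to $O$ is a Q-factor $\phi$ over $I\uplus O$ with $\sum_O\phi=\Id$. Channels are the Choi matrices of quantum operations, and $\odot$ implements their composition~\cite[Appendix~C]{DEF}. An input $i$ \textbf{signals} to $T\subseteq O$ if $\sum_{O-T}\phi$ does not ignore $i$. A \textbf{Q-cpt} is a channel whose output is one variable or one non-empty register of qubits.

\begin{definition}[Open network]
A \textbf{network} $\N$ from $I$ to $O$ is a finite family of Q-cpts, called boxes, such that:
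\begin{itemize}
\item the outputs of the boxes are pairwise disjoint, avoid $I$, and cover $O$;
\item every name read by a box is in $I$ or is output by a box;
\item a qubit is read by at most one box, and by none if it is in $O$;
\item the graph of $\N$ is acyclic. Its vertices are $I$, $O$ and the boxes. Its edges go from the source of each name to the boxes reading it, and to the name itself if it is in $O$.
\end{itemize}
The channel $\den\N$ is the product of the boxes, with all names outside $I\cup O$ summed out, and with $\Id$ on unread inputs. The \textbf{dependency relation} $\Dep(\N)\subseteq I\times O$ consists of the pairs joined by a directed path. For $D\subseteq I\times O$ we put
\[
\Net(D)=\{\den\N\mid \Dep(\N)\subseteq D\}.
\]
\end{definition}

A network is \textbf{trim} if every box has a path to an output. \emph{Trimming} deletes the other boxes, and clearly preserves $\Dep(\N)$. It also preserves $\den\N$: delete these boxes in reverse topological order, using that each one sums out to the identity. Applying this with $T$ as the set of outputs gives
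\begin{equation}\label{eq:signal}
\text{if $i$ signals to $T$ in $\den\N$, then $(i,o)\in\Dep(\N)$ for some $o\in T$.}
\end{equation}

\subsection{Quantum proof-nets}

Formulas are built with $\otimes$ and $\parr$ from atoms $x^+$ and $x^-$, where $x$ is a name. Nets are built from atomic axioms, cuts, $\otimes$- and $\parr$-nodes, contractions on negative classical atoms, weakenings on negative atoms, and boxes. A box carries a Q-cpt. It has one negative atomic conclusion per input, and one positive conclusion, which is a classical atom or a tensor of qubit atoms.

A simple path or cycle is \textbf{switching} if it never uses both premises of a $\parr$-node or of a contraction. A net is \textbf{correct} if it has no switching cycle. A \textbf{quantum proof-net} (\qpn) is a correct net in which no name is output by two boxes and no qubit is read by two boxes. Its semantics $\den\R$ is the product of its boxes, with the names absent from the conclusions summed out; we again put $\Id$ on unread inputs. Reduction of axiom cuts and $\otimes/\parr$ cuts terminates, and preserves correctness, conclusions and boxes~\cite[Section~5]{DEF}.

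\paragraph{Types.}
We read a sequent $\Delta$ as the $\parr$ of its formulas, which does not affect correctness. Its atoms are its \textbf{ports}. The negative ones form the set $I$ of inputs, and the positive ones the set $O$ of outputs.

The semantics identifies systems by their names. So we adopt the convention that \emph{distinct ports have distinct names, and no box outputs the name of an input}. This does not restrict the shape of $\Delta$. Any net can be put in this form by renaming wires and inserting identity boxes at the ports.

A Q-factor is \textbf{definable} at $\Delta$ if it is $\den\R$ for some \qpn\ $\R\vdash\Delta$. We write $\Def(\Delta)$ for the set of these Q-factors.

\section{Soundness and Completeness at Every Type}

Two distinct ports are \textbf{tensored} if the least subformula containing both is a tensor, and \textbf{parred} otherwise. Thus they are tensored exactly when the path between them in the tree of $\Delta$ is switching.

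\begin{definition}[Admissible relation]
Let $D\subseteq I\times O$. Two distinct ports are \textbf{linked} if both belong to $\{o\}\cup\{i\mid(i,o)\in D\}$ for some output $o$. A \textbf{loop} is a cyclic sequence of distinct ports $p_1,p_1',\dots,p_m,p_m'$, with $m\geq1$, such that:
\begin{itemize}
\item each $p_j$ is linked to $p_j'$;
\item each $p_j'$ is tensored with $p_{j+1}$, and these $m$ tree paths are pairwise vertex-disjoint.
\end{itemize}
The relation $D$ is \textbf{admissible} for $\Delta$ if it has no loop.
\end{definition}

Subsets of an admissible relation are admissible. Note also that every link contains an input.

\paragraph{Cores.}
Orient positive edges downwards and negative edges upwards, as for polarized nets~\cite{Laurent}. A \textbf{core} is a net with atomic conclusions and no $\otimes$-node, whose $\parr$-nodes lie in trees cut against outputs of boxes, and which has no directed cycle. We add a vertex, the port, at the end of each conclusion. By inspection of the nodes, in a core:
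\begin{itemize}
\item only boxes have more than one incoming edge;
\item only $\parr$-nodes and contractions have two outgoing edges, and these are their premises.
\end{itemize}
Hence a path in a core is switching exactly when it has no \textbf{fork}, that is, no vertex where both of its edges are outgoing. We write $\Co[\Delta]$ for a core $\Co$ placed on top of the tree of $\Delta$. The following lemma refines the description of normal forms in~\cite{DEF}. (Proof in Appendix~\ref{app:core}.)

\begin{lemma}\label{lem:core}
Every \qpn\ of type $\Delta$ has the same boxes as some \qpn\ $\Co[\Delta]$. These boxes form a network from $I$ to $O$. Conversely, every network from $I$ to $O$ is the family of boxes of a core $\Co$. In both cases, the core and the network have the same reachability relation on boxes and ports.
\end{lemma}

The next lemma is the key step: once the network is trim, its inner structure is irrelevant to typing.

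\begin{lemma}\label{lem:key}
Let $\Co$ be a core with network $\N$. If $\Co[\Delta]$ is correct, then $\Dep(\N)$ is admissible. If $\N$ is trim, the converse holds.
\end{lemma}

\begin{proof}
Suppose that $\Dep(\N)$ has a loop, and take one with $m$ minimal. For each $j$, choose directed paths from $p_j$ and $p_j'$ to a common output $o_j$; one of them may be empty. Follow the first until it meets the second, then follow the second backwards. This gives a fork-free path $P_j$ from $p_j$ to $p_j'$. Every vertex of $P_j$ reaches $o_j$, and is reached from an end of $P_j$ which is an input.

Suppose that $P_j$ meets $P_l$, with $j\ne l$. Then an input end $x$ of $P_j$ reaches $o_l$, so $x$ is linked to both $p_l$ and $p_l'$. If $x=p_j$, then $p_j,p_l',p_{l+1},\dots,p_{j-1}'$ is a shorter loop. If $x=p_j'$, then $p_l,p_j',p_{j+1},\dots,p_{l-1}'$ is a shorter loop. So the $P_j$ are pairwise disjoint. Together with the tree paths, they form a switching cycle of $\Co[\Delta]$.

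Conversely, let $\N$ be trim and consider a switching cycle of $\Co[\Delta]$. It does not lie in the tree. It does not lie in $\Co$ either, since a cycle in a directed acyclic graph has a fork. So it alternates between disjoint tree paths, which join tensored ports, and fork-free paths of $\Co$. Each of the latter has the form $p\to\cdots\to v\leftarrow\cdots\leftarrow p'$. If $v$ is an end of the path, it is an output. Otherwise $v$ has two incoming edges, so it is a box, and it reaches an output by trimness. In both cases $p$ and $p'$ are linked, and we obtain a loop.
\end{proof}

\begin{theorem}[Soundness and Completeness at every type]\label{th:main}
Let $\Delta$ be any type, with inputs $I$ and outputs $O$.
\begin{itemize}
\item The boxes of every \qpn\ $\R\vdash\Delta$ form a network $\N$ with $\Dep(\N)$ admissible and $\den\N=\den\R$.
\item For every network $\N$ from $I$ to $O$ with $\Dep(\N)$ admissible, there is a \qpn\ $\R\vdash\Delta$ with $\den\R=\den\N$. Its boxes are those of the trimmed network.
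\end{itemize}
In particular,
\[
\Def(\Delta)=\bigcup_{D\text{ admissible for }\Delta}\Net(D).
\]
\end{theorem}

\begin{proof}
Both semantics are the same function of the boxes. The first item follows from Lemma~\ref{lem:core} and the first half of Lemma~\ref{lem:key}. For the second, trim $\N$ and encode it as a core $\Co$. Then $\Co[\Delta]$ is correct by the second half of Lemma~\ref{lem:key}, and the conditions on names hold because they hold in $\N$.
\end{proof}

For a closed type we have $I=\emptyset$, and the empty relation is admissible. A trim network is then a quantum Bayesian network, once its unread qubits are traced out. This is the case treated in~\cite{DEF}.

\paragraph{Comparing types.}
For $D\subseteq I\times O$, let $\chi_D$ be the channel in which each output is the disjunction of its $D$-predecessors, qubits being read and written in the computational basis. It is given by an evident trim network with dependency relation $D$. By Lemma~\ref{lem:key}, admissibility of $D$ is correctness of the corresponding net, which can be checked in polynomial time~\cite{Nguyen}.

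\begin{corollary}
Let $\Delta$ and $\Delta'$ have the same inputs and outputs. Then $\Def(\Delta)\subseteq\Def(\Delta')$ if and only if every relation admissible for $\Delta$ is admissible for $\Delta'$. In particular, this inclusion is decidable.
\end{corollary}

\begin{proof}
In $\chi_D$, the input $i$ signals to $\{o\}$ whenever $(i,o)\in D$. By~\eqref{eq:signal} and Theorem~\ref{th:main}, $\chi_D$ is definable exactly when $D$ is admissible. This gives one direction, and Theorem~\ref{th:main} gives the other.
\end{proof}

\section{A Dichotomy for Definability}

The \textbf{restriction} $\Delta|_S$ to a non-empty set $S$ of ports is obtained by erasing the other atoms, with the connectives that lose an argument. We say that $\Delta$ \textbf{contains} a pattern if some restriction equals it up to associativity and commutativity. The letters of a pattern stand for names of either sort.

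\begin{definition}[Sequential type]
The \textbf{Bell patterns} are
\[
\mathsf B_1=(a^-\parr b^+)\otimes(c^-\parr d^+),\quad
\mathsf B_2=((a^-\parr b^+)\otimes c^-)\parr d^+,\quad
\mathsf B_3=(a^-\otimes c^-)\parr b^+\parr d^+ .
\]
A type is \textbf{sequential} if it contains none of them.
\end{definition}

\begin{lemma}\label{lem:pattern}
Let $a,c$ be tensored inputs and $b,d$ outputs. Then $\{(a,b),(c,d)\}$ is admissible if and only if these ports form a Bell pattern, up to exchanging $(a,b)$ with $(c,d)$.
\end{lemma}

\begin{proof}
Suppose the relation is admissible. There is no loop with $m=1$, so $b\neq d$, $a$ is parred with $b$, and $c$ is parred with $d$. Let $G$ be the least subformula containing $a$ and $c$. Then $b$ lies on the side of $a$ in $G$, or lies outside $G$ and is parred with all its ports. The same holds for $d$ and $c$. If both outputs are inside $G$ we get $\mathsf B_1$, and if one is we get $\mathsf B_2$. If neither is, we get $\mathsf B_3$ or $(a^-\otimes c^-)\parr(b^+\otimes d^+)$. The latter has the loop $a,b,d,c$.

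Conversely, the only links are $ab$ and $cd$, and in a Bell pattern both pairs are parred. So a loop needs two disjoint switching tree paths covering all four ports. In $\mathsf B_1$ all such paths go through the same $\otimes$-node. In $\mathsf B_2$ and $\mathsf B_3$, the port $d$ is tensored with none of the other three.
\end{proof}

\subsection{Sequential types and combs}

For a linear order $<$ on the ports, let $D_<=\{(i,o)\in I\times O\mid i<o\}$. The order is \textbf{compatible} with $\Delta$ if $i$ and $p$ are parred whenever $i<p\leq o$, with $i$ an input and $o$ an output.

\begin{lemma}\label{lem:order}
A relation $D$ is contained in $D_<$ for some compatible order if and only if $D$ is admissible and the inputs in its domain are pairwise parred.
\end{lemma}

\begin{proof}
Both sides imply that the inputs in the domain $S$ of $D$ are pairwise parred, so assume this. Let $H$ be the directed graph on $S\cup O$ with an edge $i\to o$ when $(i,o)\in D$, and an edge $o\to i$ when $o$ and $i$ are tensored. We show that both sides are equivalent to acyclicity of $H$.

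If $D\subseteq D_<$ with $<$ compatible, all edges of $H$ are increasing. If $H$ is acyclic, take a topological order and append the inputs outside $S$. The resulting order is compatible, and $D\subseteq D_<$.

Consider a loop with $2m$ ports, all of which lie in $S\cup O$. Each of its $m$ links contains at least one input, and each of its $m$ tree paths contains at most one. So inputs and outputs alternate, and the loop is a directed cycle of $H$.

Conversely, take a shortest directed cycle of $H$. Suppose the tree paths of two of its edges $o\to i$ and $o'\to i'$ meet. Then the least subformulas $G$ containing $o,i$ and $G'$ containing $o',i'$ are nested, say with $G'$ inside $G$. Since $G$ is a tensor and $i,i'$ are parred, $i'$ lies on the same side of $G$ as $i$. Hence $o\to i'$ is an edge, which shortens the cycle. So the tree paths are disjoint, and the cycle is a loop.
\end{proof}

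We use the realization theorem for quantum combs.

\begin{fact}[\cite{GW,CDP}]\label{fact:comb}
Let $<$ be a linear order on $n$ qubit ports, and $\phi$ a channel in which no input $i$ signals to $\{o\mid o<i\}$. Then $\phi$ is a chain of quantum operations that consume or emit the ports in the order $<$, with memories of dimension at most $2^n$.
\end{fact}

Classical ports are covered by preparing and measuring in the computational basis. Together with~\eqref{eq:signal}, this gives
\begin{equation}\label{eq:comb}
\Net(D_<)=\{\text{channels in which no input $i$ signals to $\{o\mid o<i\}$}\},
\end{equation}
and networks with $O(n^2)$ names suffice. If all ports are classical, no qubit is needed: by the chain rule, such a channel is the product of the tables $\Pr(o\mid\text{ports before }o)$.

A \textbf{spectrahedron} is a set $\{z\mid L(z)\geq0\}$, where $L$ is an affine map into Hermitian matrices. By~\eqref{eq:comb}, $\Net(D_<)$ is a spectrahedron defined over $\mathbb Q$.

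\subsection{Types with a Bell pattern}

Fix a Bell pattern in $\Delta$, with ports $a,b,c,d$. A \textbf{Bell table} is a channel $\beta$ from $\{a,c\}$ to two signs $s,t=\pm1$, which is invariant under exchanging $s$ and $t$ and ignores neither input. It is \textbf{localizable} if, for some state $\omega$ on a finite-dimensional space $\HH\otimes\HH'$, it is obtained by measuring $a$ together with $\HH$ to get $s$, and $c$ together with $\HH'$ to get $t$.

We extend $\beta$ to a channel $\widetilde\beta$ from $I$ to $O$. It writes $s$ on $b$ and $t$ on $d$ in the computational basis, discards the other inputs, and puts a fixed basis value on the other outputs. The map $\beta\mapsto\widetilde\beta$ is linear, and we apply it to arbitrary tables.

\begin{lemma}\label{lem:local}
For a Bell table $\beta$, the channel $\widetilde\beta$ is definable at $\Delta$ if and only if $\beta$ is localizable. If it is defined by a \qpn\ with $N$ names, we can take $\dim\HH\leq2^N$. If that \qpn\ has no qubits, we can take $\omega$ diagonal.
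\end{lemma}

\begin{proof}
If $\beta$ is localizable, then $\widetilde\beta\in\Net(\{(a,b),(c,d)\})$, and this relation is admissible by Lemma~\ref{lem:pattern}.

Conversely, Theorem~\ref{th:main} gives a network for $\widetilde\beta$ with admissible dependencies. As $a$ and $c$ are tensored, they reach no common output. By~\eqref{eq:signal}, each of them reaches $b$ or $d$. Since $\beta$ is symmetric in $s$ and $t$, we may assume that $a$ reaches $b$ and $c$ reaches $d$.

Feed fixed values to the other inputs, keep only the outputs $b$ and $d$, and trim. Now no box descends from both $a$ and $c$. The boxes descending from neither, together with the fixed inputs, prepare a state. Let $\HH$ be the part of it read by descendants of $a$, and $\HH'$ the part read by descendants of $c$, copying variables where necessary. The two groups of descendants, followed by reading $b$ and $d$, are the required measurements. The last two claims follow from this construction.
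\end{proof}

We need two families of tables. (Proofs in Appendix~\ref{app:bell}.) The first reads $a$ and $c$ as bits $u$ and $v$, in the computational basis if they are qubits:
\[
\gamma_{x,y}(s,t\mid u,v)=\tfrac14(1+st\,C_{uv}),\qquad C_{00}=C_{01}=C_{10}=x,\quad C_{11}=y .
\]
It is a Bell table on the open set $U=\{(x,y)\mid \frac12<x<1,\ -1<y<x\}$.

\begin{lemma}\label{lem:cubic}
For $(x,y)\in U$, the table $\gamma_{x,y}$ is localizable if and only if $y\geq4x^3-3x$. No finite union of spectrahedra in $\mathbb R^2$ meets $U$ in exactly this set.
\end{lemma}

For the second family, $a$ and $c$ are qubits. With $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices and $r\in\mathbb R$, put
\[
\beta_r(s,t)=\frac{(1+sr)(1+tr)}4\,\Id+\frac{st\,(1-r^2)}{12}\sum_{l=1}^3\sigma_l\otimes\sigma_l^{T}.
\]
The entries are polynomials in $r$ with rational coefficients. For $r=\pm1$ the outputs are constant. For any other $r$, $\beta_r$ is a Bell table as soon as it is positive.

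\begin{lemma}\label{lem:spin}
For $r\neq0$, $\beta_r$ is a localizable channel if and only if $1/r\in\mathbb Z$. Every realization has $\dim\HH\geq1/|r|$.
\end{lemma}

\subsection{The dichotomy}

\textbf{Parameter synthesis} at $\Delta$ is the following problem. We are given finitely many tables over the ports of $\Delta$, whose entries are rational polynomials in common real unknowns. We ask whether some value of the unknowns makes all the tables definable at $\Delta$.

\begin{theorem}[Dichotomy]\label{th:dich}
For every type $\Delta$, the following are equivalent.
\begin{enumerate}
\item[(1)] $\Delta$ is sequential.
\item[(2)] $\Def(\Delta)$ is the union of the sets $\Net(D_<)$ over the compatible orders.
\item[(3)] $\Def(\Delta)$ is a finite union of spectrahedra.
\item[(4)] Definability of a channel depends only on which inputs signal to which sets of outputs.
\end{enumerate}
If all ports are classical, they are also equivalent to:
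\begin{enumerate}
\item[(5)] Every definable channel is defined by a \qpn\ without qubits.
\end{enumerate}
If all inputs are qubits, they are also equivalent to each of:
\begin{enumerate}
\item[(6)] For some $N$, every definable channel is defined by a \qpn\ with at most $N$ names.
\item[(7)] $\Def(\Delta)$ is semialgebraic.
\item[(8)] Parameter synthesis at $\Delta$ is decidable.
\end{enumerate}
Given a sequential type and a full table with entries in $\mathbb Q(\mathrm i)$, definability is decidable in polynomial time.
\end{theorem}

\begin{proof}
Assume (1). By Lemma~\ref{lem:pattern}, no admissible relation has two tensored inputs in its domain. So (2) follows from Lemma~\ref{lem:order} and Theorem~\ref{th:main}.

Assume (2). Items (3)--(7) follow from~\eqref{eq:comb} and the comments after it, since Theorem~\ref{th:main} turns networks into \qpn s without adding names. Item (8) follows from Tarski's decision procedure for the real field.

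Now suppose that $\Delta$ contains a Bell pattern. We refute (3)--(8), each under its stated hypothesis. By Lemmas~\ref{lem:local} and~\ref{lem:cubic}, for $(x,y)\in U$ the channel $\widetilde\gamma_{x,y}$ is definable exactly when $y\geq4x^3-3x$. Affine preimages of spectrahedra are spectrahedra, so (3) fails. In all these channels, $i$ signals to $T$ exactly when $i\in\{a,c\}$ and $\{b,d\}\subseteq T$. So (4) fails. The point $(1/\sqrt2,-1/\sqrt2)$ is definable and violates the CHSH inequality $3x-y\leq2$, which holds for diagonal $\omega$. So (5) fails.

If the inputs are qubits, Lemmas~\ref{lem:local} and~\ref{lem:spin} give
\[
\{r\neq0\mid\widetilde\beta_r\in\Def(\Delta)\}=\{1/k\mid k\in\mathbb Z,\ k\neq0\}.
\]
This set is not semialgebraic, so (7) fails. For $k\geq2$, defining $\widetilde\beta_{1/k}$ takes at least $\log_2k$ names, so (6) fails. For (8), take $P\in\mathbb Z[k_1,\dots,k_m]$ and consider the tables
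\[
\widetilde\beta_{r_1},\ \dots,\ \widetilde\beta_{r_m},\qquad
\Big(1+P(k_1,\dots,k_m)^2+\sum_j(r_jk_j-1)^2\Big)\,\widetilde\beta_1
\]
in real unknowns $r_j,k_j$. The last table is normalized only if all the squares vanish. So the instance is solvable exactly when $P$ has a root in non-zero integers. Every integer is a difference of two non-zero integers, so this is undecidable by the negative solution of Hilbert's tenth problem~\cite{Mat}.

For the algorithm, first check that the table is a channel. Then build an order one port at a time. A port $p$ may follow the set $L$ of ports already placed under two conditions. If $O\not\subseteq L$, every input in $L$ must be parred with $p$. If $p$ is an input, it must not signal to $O\cap L$. By (2) and~\eqref{eq:comb}, the table is definable exactly when all ports can be placed. This is a reachability problem on the $2^n$ sets of ports, and the table has at least $2^n$ entries.
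\end{proof}

\begin{remark}
Items (6)--(8) need a hypothesis on the sorts. For the type of Example~\ref{ex:bell}, every quantum correlation is a mixture of two-qubit ones, by Jordan's lemma (see the introduction of~\cite{FMS}). So (6)--(8) hold there, although the type is not sequential.
\end{remark}

\section{Convexity and Full Completeness}

Let $E_\Delta$ be the set of parred pairs in $I\times O$. It contains every admissible relation, and each of its singletons is admissible. Recall the patterns $\mathsf J=(a^-\otimes c^-)\parr b^+$ and $\mathsf W=(a^-\otimes b^+)\parr(c^-\otimes d^+)$.

\begin{proposition}[Convexity]\label{prop:convex}
The following are equivalent: (i) $\Def(\Delta)$ is convex; (ii) $E_\Delta$ is admissible; (iii) $\Delta$ contains neither $\mathsf J$ nor $\mathsf W$. In that case $\Def(\Delta)=\Net(E_\Delta)$.
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). We may assume $E_\Delta\neq\emptyset$. The average of the channels $\chi_{\{e\}}$, for $e\in E_\Delta$, is definable and signals along every pair of $E_\Delta$. Apply~\eqref{eq:signal} and Theorem~\ref{th:main}.

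(ii)$\Rightarrow$(i). Theorem~\ref{th:main} gives $\Def(\Delta)=\Net(E_\Delta)$. To mix two networks, place them side by side and add one coin. Route each input separately to the network chosen by the coin, giving a dummy value to the other. Select each output separately according to the coin. The dependency relation is the union of the two original ones.

(ii)$\Rightarrow$(iii). The pattern $\mathsf J$ gives the loop $a,c$, and $\mathsf W$ gives the loop $a,d,c,b$.

(iii)$\Rightarrow$(ii). Suppose that $E_\Delta$ has a loop. Let $G$ be the least subformula containing its ports. The loop crosses between the two sides of $G$ at least twice.

Suppose $G$ is a tensor. At most one tree path crosses, so some link crosses. Its ends are tensored, so both are inputs. With their common output they form $\mathsf J$.

Suppose $G$ is a par. No tree path of the loop crosses, so each side contains one. If no tree path joins two inputs, then each joins an input and an output, by the count in Lemma~\ref{lem:order}. This gives $\mathsf W$. Otherwise, let one of them join inputs $a$ and $c$. As $\mathsf J$ is absent, the opposite side of $G$ has no output. A tree path on that side therefore also joins two inputs, so the side of $a$ has no output either. But $a$ belongs to a link, so it is parred with an output $b$, which must lie outside $G$. Then $a,c,b$ form $\mathsf J$.
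\end{proof}

\paragraph{Causal processes.}
The standard model of higher-order processes~\cite{KU,BP} assigns to $\Delta$ a set $\Caus(\Delta)$. Positive atoms are interpreted by states. The negation of a set consists of the Q-factors that give probability one against all its members. A tensor is the double negation of the set of products.

We take as our definition the known linear description of this set (\cite{BP}; see \cite[Sections~2--3]{Jen}). Write a Q-factor uniquely as $\phi=\sum_S\phi_S$ over the sets $S$ of ports, where $\phi_S$ is the identity outside $S$ and sums out to zero on each port of $S$. Call a non-empty $S$ \textbf{false} if $\Delta|_S$ evaluates to false when outputs are true, inputs are false, $\otimes$ is conjunction and $\parr$ is disjunction. Then
\[
\Caus(\Delta)=\{\text{channels }\phi\mid \phi_S=0\text{ for every false }S\}.
\]

\begin{theorem}[Full completeness]\label{th:full}
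For every type, $\Def(\Delta)\subseteq\Caus(\Delta)$. Equality holds if and only if $\Delta$ contains none of $\mathsf J$, $\mathsf W$ and $\mathsf B_1$.
\end{theorem}

\begin{proof}
\emph{Inclusion.} Let $\phi\in\Net(D)$ with $\phi_S\neq0$ for a false $S$. We find a loop of $D$. Each input in $S$ signals to $S\cap O$, so by~\eqref{eq:signal} it has a $D$-successor in $S$. In the tree of $\Delta|_S$, mark the root, both premises of every marked $\parr$, and one false premise of every marked $\otimes$. Marked nodes are false, so marked leaves are inputs.

Send each marked inner node to a marked premise, each marked leaf to a $D$-successor in $S$, and each unmarked node to its neighbour towards the root. Iterating this map leads to a simple cycle. No tree edge is followed in both directions, so the cycle uses a pair of $D$. It passes from one premise of a node to the other only when the node is marked and the first premise is not. This happens only at tensors, so the cycle is a loop.

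\emph{Necessity.} The set $\Caus(\Delta)$ is a spectrahedron, and in particular convex. If it equals $\Def(\Delta)$, Theorem~\ref{th:dich} excludes $\mathsf B_1$, and Proposition~\ref{prop:convex} excludes $\mathsf J$ and $\mathsf W$.

\emph{Sufficiency.} Both $\mathsf B_2$ and $\mathsf B_3$ contain $\mathsf J$, so $\Delta$ is sequential. The relation $E_\Delta$ is admissible by Proposition~\ref{prop:convex}. By Lemmas~\ref{lem:pattern} and~\ref{lem:order}, it is contained in an admissible $D_<$, and hence equal to it. So $\Def(\Delta)=\Net(D_<)$.

Let $\phi\in\Caus(\Delta)$, let $i$ be an input, and let $S$ contain $i$ and no output after $i$. Since $D_<=E_\Delta$, every output in $S$ is tensored with $i$. On the way from $i$ to the root of $\Delta|_S$, the other premise of each $\parr$ therefore contains only inputs. So $S$ is false and $\phi_S=0$. As this holds for all such $S$, the input $i$ does not signal to $\{o\mid o<i\}$. By~\eqref{eq:comb}, $\phi$ is definable.
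\end{proof}

\section{Conclusion and Related Work}

The correspondence between quantum proof-nets and quantum Bayesian networks extends to all types, and a type constrains a trim network only through its dependency relation. The shape of the set of definable Q-factors can be read from restrictions to at most four atoms.
\begin{center}
\begin{tabular}{|l|c|}
\hline
$\Def(\Delta)$ is \dots & exactly when $\Delta$ avoids\\
\hline
convex & $\mathsf J,\ \mathsf W$\\
a finite union of spectrahedra & $\mathsf B_1,\ \mathsf B_2,\ \mathsf B_3$\\
the set of all causal processes & $\mathsf J,\ \mathsf W,\ \mathsf B_1$\\
\hline
\end{tabular}
\end{center}
Two questions are not settled here. Our undecidability result concerns parameter synthesis; we do not show that definability of a \emph{single} rational table is undecidable at a type with four atoms. We also do not classify the semialgebraic cases among non-sequential types with classical inputs.

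\paragraph{Related work.}
The closest work is~\cite{DEF}, which provides the syntax, the semantics and the closed case of Theorem~\ref{th:main}. Its classical predecessors include~\cite{FPV,DEEF}. Loops are in the spirit of Retor\'e's alternating cycles on atoms~\cite{Retore}. Sets of channels with a prescribed connectivity, our $\Net(D)$, are studied by Houghton-Larsen~\cite{HL}, and van der Lugt~\cite{vdL} gives a canonical circuit shape for each of them. For a linear quantum $\lambda$-calculus, Selinger and Valiron~\cite{SV} prove definability up to a scalar. Exact normalization is what makes the obstructions above appear.

Simmons and Kissinger~\cite{SK} give a logic that is complete for causal consistency of wirings of black boxes. Our question is instead which processes can be built from Q-cpts. Jen\v cov\'a describes the types whose causal processes are the combs of one order (see~\cite{Jen}). That semantic condition differs from ours: $\mathsf J$ satisfies it, and is not fully complete.

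The gap between no-signalling and localizable operations is well known~\cite{PR,BGNP}. Lemma~\ref{lem:cubic} combines Tsirelson's theorem~\cite{Tsi} with the real-zero test of Helton and Vinnikov~\cite{HV}. Lemma~\ref{lem:spin} concerns a Bell test with quantum inputs, as in~\cite{Buscemi}. It uses the standard argument for synchronous correlations~\cite{PSSTW} and the familiar projection onto the top spin of $\frac12\otimes j$. Tests of constant size that force a discrete family of growing dimensions, with classical inputs, are given in~\cite{MPS}. Membership in the finite-dimensional correlation set is undecidable when the size of the scenario varies~\cite{JNVWY}. For its closure, this holds in a sufficiently large fixed scenario~\cite{FMS}. The negative results of Theorem~\ref{th:dich} need no enlargement of the type.

\begin{thebibliography}{99}\small
\bibitem{BGNP} D.~Beckman, D.~Gottesman, M.~Nielsen, J.~Preskill. Causal and localizable quantum operations. \emph{Phys. Rev. A} 64, 052309, 2001.
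\bibitem{BP} A.~Bisio, P.~Perinotti. Theoretical framework for higher-order quantum theory. \emph{Proc. R. Soc. A} 475, 2019.
\bibitem{Buscemi} F.~Buscemi. All entangled quantum states are nonlocal. \emph{Phys. Rev. Lett.} 108, 200401, 2012.
\bibitem{CDP} G.~Chiribella, G.~M.~D'Ariano, P.~Perinotti. Theoretical framework for quantum networks. \emph{Phys. Rev. A} 80, 022339, 2009.
\bibitem{DEEF} R.~Di Guardia, T.~Ehrhard, J.~Evrard, C.~Faggian. Bayesian networks and proof-nets: the proof-theory of Bayesian inference. arXiv:2602.04045.
\bibitem{DEF} R.~Di Guardia, T.~Ehrhard, C.~Faggian. Quantum Bayesian networks: compositionality and typing via linear logic. \emph{FSCD 2026}; arXiv:2604.26059.
\bibitem{FPV} C.~Faggian, D.~Pautasso, G.~Vanoni. Higher order Bayesian networks, exactly. \emph{POPL 2024}.
\bibitem{FMS} H.~Fu, C.~A.~Miller, W.~Slofstra. The membership problem for constant-sized quantum correlations is undecidable. arXiv:2101.11087.
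\bibitem{GW} G.~Gutoski, J.~Watrous. Toward a general theory of quantum games. \emph{STOC 2007}.
\bibitem{HV} J.~W.~Helton, V.~Vinnikov. Linear matrix inequality representation of sets. \emph{Comm. Pure Appl. Math.} 60, 2007.
\bibitem{HLP} J.~Henson, R.~Lal, M.~F.~Pusey. Theory-independent limits on correlations from generalized Bayesian networks. \emph{New J. Phys.} 16, 113043, 2014.
\bibitem{HL} N.~G.~Houghton-Larsen. A mathematical framework for causally structured dilations and its relation to quantum self-testing. arXiv:2103.02302.
\bibitem{Jen} A.~Jen\v cov\'a. Order structure and signalling in higher order quantum maps. arXiv:2604.09192.
\bibitem{JNVWY} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, H.~Yuen. $\mathrm{MIP}^*=\mathrm{RE}$. arXiv:2001.04383.
\bibitem{KU} A.~Kissinger, S.~Uijlen. A categorical semantics for causal structure. \emph{Log. Methods Comput. Sci.} 15(3), 2019.
\bibitem{Laurent} O.~Laurent. Polarized proof-nets and $\lambda\mu$-calculus. \emph{Theoret. Comput. Sci.} 290, 2003.
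\bibitem{vdL} T.~van der Lugt. An order-theoretic circuit syntax and characterisation of the concept lattice. arXiv:2507.05428.
\bibitem{MPS} L.~Man\v cinska, J.~Prakash, C.~Schafhauser. Constant-sized robust self-tests for states and measurements of unbounded dimension. \emph{Comm. Math. Phys.} 405, 2024.
\bibitem{Mat} Yu.~Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.
\bibitem{Nguyen} L.~T.~D.~Nguy\^en. Unique perfect matchings, forbidden transitions and proof nets for linear logic with Mix. \emph{Log. Methods Comput. Sci.} 16(1), 2020.
\bibitem{PSSTW} V.~Paulsen, S.~Severini, D.~Stahlke, I.~Todorov, A.~Winter. Estimating quantum chromatic numbers. \emph{J. Funct. Anal.} 270, 2016.
\bibitem{PR} S.~Popescu, D.~Rohrlich. Quantum nonlocality as an axiom. \emph{Found. Phys.} 24, 1994.
\bibitem{Retore} C.~Retor\'e. Handsome proof-nets: perfect matchings and cographs. \emph{Theoret. Comput. Sci.} 294, 2003.
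\bibitem{SV} P.~Selinger, B.~Valiron. On a fully abstract model for a quantum linear functional language. \emph{Electron. Notes Theor. Comput. Sci.} 210, 2008.
\bibitem{SK} W.~Simmons, A.~Kissinger. A complete logic for causal consistency. arXiv:2403.09297.
\bibitem{Tsi} B.~S.~Tsirelson. Quantum generalizations of Bell's inequality. \emph{Lett. Math. Phys.} 4, 1980.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:core}}\label{app:core}

\paragraph{From proof-nets to cores.}
Reduce the \qpn\ to normal form. Every $\otimes$- or $\parr$-node belongs to a tree of such nodes, rooted at a conclusion or at a premise of a cut. Axioms are atomic, so an irreducible compound cut has the output of a box as one premise. Its other premise is a $\parr$-tree of negative qubit atoms.

The leaves of the trees rooted at conclusions are atoms or compound outputs of boxes. We $\eta$-expand each leaf of the second kind: cut the box against a $\parr$-tree, and join this tree by axioms to the matching $\otimes$-tree. A cycle inside this gadget uses both premises of its lowest $\parr$-node. A switching cycle passing through it would give one through the original edge. So correctness is preserved.

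The net now has the form $\Co[\Delta]$. A directed cycle of $\Co$ would have no fork and would thus be switching. Hence $\Co$ is a core.

\paragraph{From cores to networks.}
Start from an input of a box, or from an output port, and follow its name against the orientation, through axioms, cuts, contractions and $\parr$-trees. By acyclicity we end at an input port or at a box that outputs this name. By the naming convention this source is unique, and it is a box if we started from an output port.

The wire of a qubit never branches, because contraction is classical. So each qubit has at most one consumer. These wires are exactly the directed paths that join boxes and ports with no box in between. Hence the boxes form a network with the same reachability relation.

\paragraph{From networks to cores.}
Take one box node per Q-cpt and one axiom per output. For each name $x$, merge all the conclusions $x^-$ by contractions, or create one by weakening if there is none. A qubit has at most one such conclusion, so it needs no contraction. If $x\in I$, leave the resulting edge pending. Cut the output of each box against the edges of the names it produces, gathered by a $\parr$-tree in the case of a register. Directed paths between boxes and ports are those of the network, so the result is a core.\qed

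\section{The Two Families of Bell Tables}\label{app:bell}

\subsection{Proof of Lemma~\ref{lem:cubic}}

Tsirelson's theorem~\cite{Tsi} states that a table $\frac14(1+st\,C_{uv})$ is localizable if and only if $C_{uv}=\langle e_u,f_v\rangle$ for some real unit vectors $e_u,f_v$. Reading the settings from qubits changes nothing, since we may measure them first or feed basis states.

Write $x=\cos\theta$, with $0<\theta<\pi/3$. Consecutive vectors in the sequence $e_1,f_0,e_0,f_1$ make an angle $\theta$. So the angle between $e_1$ and $f_1$ is at most $3\theta$, and by continuity every value in $[\theta,3\theta]$ occurs in $\mathbb R^3$. As $\cos3\theta=4x^3-3x$, the first claim follows.

Suppose a finite union of spectrahedra meets $U$ in this set. Let $\Gamma\subseteq U$ be the arc $y=4x^3-3x$, for $\frac12<x<1$. Spectrahedra are closed, and those with empty interior are nowhere dense. Each point of $\Gamma$ therefore lies in a member of the union with non-empty interior, and necessarily on its boundary. So one such member $K=\{L\geq0\}$ has infinitely many points of $\Gamma$ on its boundary.

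Let $z_0$ be interior to $K$. If $L(z_0)w=0$, the affine function $w^\dagger L(z)w$ has a local minimum $0$ at $z_0$, so it vanishes. Then $L(z)w=0$ near $z_0$, hence everywhere. After removing this common kernel we may assume $L(z_0)>0$.

The polynomial $\det L$ vanishes on the boundary of $K$, so it is divisible by $y-4x^3+3x$. On a line through $z_0$ it has the form $\det(L(z_0)+\lambda M)$ with $M$ Hermitian, so all its roots are real. But on the line of slope $-4$, the cubic factor is a constant minus $4x^3+x$. This has two non-real roots, a contradiction.\qed

\subsection{Proof of Lemma~\ref{lem:spin}}

Each $\beta_r(s,t)$ is a real symmetric matrix, so it equals the measurement effect that it represents. Two binary measurements are given by Hermitian contractions $A$ and $B$, with effects $(\Id+sA)/2$ and $(\Id+tB)/2$. With $\sigma_0=\Id$, write
\[
A=\sum_{\mu=0}^3\sigma_\mu\otimes A_\mu,\qquad B=\sum_{\mu=0}^3\sigma_\mu^T\otimes B_\mu ,
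\]
where $A_\mu$ and $B_\mu$ are Hermitian operators on $\HH$ and $\HH'$. Comparing coefficients, they realize $\beta_r$ exactly when the expectations in the shared state satisfy
\begin{equation}\label{eq:mom}
\langle A_\mu\rangle=\langle B_\mu\rangle=r\,\delta_{\mu0},\qquad
\big(\langle A_\mu\otimes B_\nu\rangle\big)_{\mu\nu}
=\operatorname{diag}\Big(r^2,\tfrac{1-r^2}3,\tfrac{1-r^2}3,\tfrac{1-r^2}3\Big).
\end{equation}

\paragraph{Necessity.}
Purify the state by enlarging $\HH'$, and compress both sides to their supports. This does not increase $\dim\HH$, and $A$ and $B$ remain Hermitian contractions. So we may assume that the state is a unit vector $\psi$ with invertible reduced states.

We have $\sum_\mu A_\mu^2=\frac12\tr_{\mathbb C^2}(A^2)\leq\Id$, and likewise for $B$. The diagonal matrix in~\eqref{eq:mom} has trace $1$, so
\[
\sum_\mu\big\|(A_\mu\otimes\Id-\Id\otimes B_\mu)\psi\big\|^2
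=\Big\langle\sum_\mu A_\mu^2\Big\rangle+\Big\langle\sum_\mu B_\mu^2\Big\rangle-2\leq0 .
\]
Hence $(A_\mu\otimes\Id)\psi=(\Id\otimes B_\mu)\psi$ for every $\mu$, and $\langle\sum_\mu A_\mu^2\rangle=1$. Since $\Id-A^2$ is positive and the reduced state is invertible, the second equality forces $A^2=\Id$. The first gives $\langle A_0^2\rangle=r^2=\langle A_0\rangle^2$, whence $A_0=r\,\Id$.

Expanding $A^2=\Id$ in the Pauli basis now yields
\begin{equation}\label{eq:su2}
A_1^2+A_2^2+A_3^2=(1-r^2)\,\Id,\qquad [A_m,A_n]=2\mathrm i r\,A_l\quad\text{for $(l,m,n)$ cyclic.}
\end{equation}
So the operators $J_l=A_l/2r$ satisfy the spin relations $[J_m,J_n]=\mathrm iJ_l$, and $\sum_lJ_l^2=\frac14(r^{-2}-1)\,\Id$. A finite-dimensional representation of these relations is a sum of irreducible ones. On the irreducible representation of dimension $k$, the operator $\sum_lJ_l^2$ is $\frac14(k^2-1)\,\Id$. Therefore $1/|r|=k\leq\dim\HH$ for some positive integer $k$.

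\paragraph{Sufficiency.}
Let $|r|=1/k$, and let $J_1,J_2,J_3$ be the spin matrices on $\mathbb C^k$. Put $A_0=r\,\Id$, $A_l=2rJ_l$ and $B_\mu=A_\mu^T$. Then~\eqref{eq:su2} holds, so $A^2=\Id$, and $B=A^T$ also squares to $\Id$.

In the maximally entangled state, $\langle A_\mu\rangle=\langle B_\mu\rangle=\tr(A_\mu)/k$ and $\langle A_\mu\otimes B_\nu\rangle=\tr(A_\mu A_\nu)/k$. Since $\tr J_l=0$ and $\tr(J_lJ_m)=\delta_{lm}\,k(k^2-1)/12$, the equations~\eqref{eq:mom} hold.\qed

\end{document}
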